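\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\PML}{\mathcal{PML}(S)}
\def \R{\mathbb{R}}
\def \HH{\mathbb{H}}
\def \del{\partial}
\def \eps{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Geodesics in the Earthquake Metric on Teichm\"{u}ller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston's earthquake metric on Teichm\"{u}ller space measures the total magnitude of left earthquakes needed to turn one hyperbolic surface into another. We show that every geodesic of this metric is tangent, at almost every time, to a twist along a multicurve, and that all short twists along multicurves are geodesics. In particular, an earthquake path contains a geodesic segment exactly when its lamination is a multicurve. We also show that no geodesic can be reversed. This answers three questions from \cite{HOPP24}. On the once-punctured torus and the four-times punctured sphere, we compute how far a geodesic twists along each curve. The proofs describe the faces of the unit sphere of the Thurston norm by \textbf{stretch vectors}, and then measure the \textbf{twist width} of each face.
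\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where $N=3g-3+n\ge 1$, and let $\T$ be the Teichm\"{u}ller space of complete finite-area hyperbolic metrics on $S$. This paper describes the geodesics of the earthquake metric $d_e$ on $\T$, answering three questions of Huang, Ohshika, Pan and Papadopoulos \cite{HOPP24}.

Thurston introduced $d_e$ alongside his Lipschitz metric in \cite{Thu86}. Every tangent vector at $X\in\T$ is the velocity $e_\mu$ of the left earthquake $Eq_{t\mu}(X)$ along a unique measured lamination $\mu$, and its \textit{earthquake norm} is the length $l_\mu(X)$. Thurston compared earthquake paths to horocycles, and it is proven in \cite{HOPP24} that sufficiently long ones are not geodesics. As far as we know, no geodesic of $d_e$ has been identified in the literature. Section 1.4 of \cite{HOPP24} asks whether any geodesic segment can be given in co-ordinates, whether a short earthquake can be a geodesic, and whether the reverse of a geodesic can be a geodesic. For the first question, we prove:

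\begin{Theorem} \label{thm:twists}
Let $\{\alpha_1,\dots,\alpha_N\}$ be a pair-of-pants decomposition with Fenchel-Nielsen co-ordinates $(l_i,\tau_i)$, and let $X\in\T$. There exists $\eps>0$ such that if $\mu=\sum a_i\alpha_i$ with $a_i\ge0$ and $l_\mu(X)<\eps$, then
\[ d_e(X,Eq_\mu(X))=l_\mu(X). \]
The geodesics from $X$ to $Eq_\mu(X)$ are exactly the unit-speed paths between these points along which every $l_i$ is constant and every $\tau_i$ is non-decreasing.
\end{Theorem}

The geodesic envelope of these two points is thus a box in the twist co-ordinates. Multicurves account for only a measure zero set of tangent directions, but our main theorem says that geodesics use essentially no others:

\begin{Theorem} \label{thm:structure}
Let $c$ be a geodesic of $d_e$. For almost every $t$, we have $\dot c(t)=e_{\mu_t}$, where $\mu_t$ is a weighted multicurve.
\end{Theorem}

The two theorems together settle the second question for every lamination.

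\begin{Corollary}
The earthquake path along $\mu\neq0$ through any point of $\T$ contains a non-constant geodesic segment if and only if $\mu$ is a weighted multicurve.
\end{Corollary}

We then use Theorem \ref{thm:structure} to answer the third question:

\begin{Theorem} \label{thm:reverse}
The reverse of a non-constant geodesic of $d_e$ is never a geodesic, even after reparametrization.
\end{Theorem}

When $N=1$, we can say which twists occur and how long they last.

\begin{Theorem} \label{thm:staircase}
Let $S=S_{1,1}$ or $S=S_{0,4}$. For a simple closed curve $\alpha$, set $l=l_\alpha$ in the first case and $l=l_\alpha/2$ in the second, and let
\[ b_\alpha=2\log\coth(l/2)+\frac{2l}{\sinh l}. \]
Every geodesic $c:[0,T]\to\T$ is $C^1$, and writing $\dot c(t)=e_{\mu_t}$, the class $[\mu_t]$ moves monotonically around the circle $\PML$. On each maximal interval where $[\mu_t]$ is a curve $\alpha$, the geodesic twists along $\alpha$ by a distance of at most $b_\alpha$, with equality if the interval contains neither $0$ nor $T$. The union of these intervals has full measure.
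\end{Theorem}

The idea behind the proofs comes from Bar-Natan's work on envelopes in the Thurston metric \cite{BN23}. There, the faces of the unit sphere of the Thurston norm are described as convex hulls of \textit{stretch vectors} (see also \cite{BOP25}), and an envelope is measured by its \textit{twist width}, the difference in twisting between extreme stretch paths. The earthquake norm is symplectically dual to the Thurston norm \cite{Thu86,BF20,HOPP24}, so Pontryagin's maximum principle attaches to each $d_e$-geodesic a moving vector on the Thurston unit sphere. While the geodesic follows $\mu$, this vector lies in the face of $\mu$ and drifts across it in the direction $-e_\mu$ at a fixed rate. The twist width of the face therefore limits how long $\mu$ can be followed. Using stretch vectors, we show that this width is positive for multicurves and zero for all other laminations. Along a general geodesic, $\mu_t$ is only a measurable function of $t$, and we handle this with the sparseness of laminations found by Birman-Series \cite{BS85} and Zhu-Bonahon \cite{ZB04}. The faces themselves have also been studied in \cite{DLRT20,Pan20,HOP21,OP26}.

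\medskip
\noindent \textbf{Organization.} Section \ref{sec:background} reviews the two norms, stretch maps, and the maximum principle. In Section \ref{sec:faces}, we find a linear equation satisfied on the face of any lamination which is not a multicurve. Section \ref{sec:structure} uses it to prove Theorems \ref{thm:structure} and \ref{thm:reverse}. In Section \ref{sec:width}, we estimate twist widths for multicurves, and prove Theorems \ref{thm:twists} and \ref{thm:staircase}.

\section{Background} \label{sec:background}

\subsection{Teichm\"{u}ller Space \& Earthquake Metric}

Let $\ML$ be the space of compactly supported measured laminations, and let $|\mu|$ be the support of $\mu$. We call a compact minimal lamination \textbf{irrational} if it is not a closed curve. A measured lamination is a weighted multicurve exactly when its support has no irrational component.

The Fenchel-Nielsen twist $\tau_i$ is the signed distance between feet of seams on the two sides of $\alpha_i$, so that $\del_{\tau_i}=e_{\alpha_i}$. Derivatives and $C^k$ norms on $\T$ are taken in a fixed system of such co-ordinates. We use the following results of Kerckhoff \cite{Ker83,Ker85}, Wolpert \cite{Wol85} and Thurston \cite[Section 5]{Thu86}. See \cite{HOPP24} for an account that includes punctures.

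\begin{Fact} \label{fact:basic} \leavevmode
\begin{enumerate}
\item The function $l_\mu$ is analytic, and depends continuously on $\mu$ in the $C^\infty_{loc}$ topology.
\item The form $\omega=\sum dl_i\wedge d\tau_i$ satisfies $dl_\mu=\omega(\,\cdot\,,e_\mu)$ for every $\mu$.
\item The map $(X,\mu)\mapsto e_\mu(X)$ is a homeomorphism from $\T\times\ML$ to $T\T$, and $\|e_\mu(X)\|_e=l_\mu(X)$ defines a convex function on each tangent space.
\item $|dl_\nu(e_\mu)|\le i(\mu,\nu)$.
\end{enumerate}
\end{Fact}

By (2) and (3), every covector at $X$ is $dl_\mu$ for some $\mu$.

\begin{Definition}
The \textbf{earthquake metric} $d_e(X,Y)$ is the infimum of $\int\|\dot c\|_e$ over paths $c$ from $X$ to $Y$. A \textbf{geodesic} is a path $c:[0,T]\to\T$ with $d_e(c(s),c(t))=t-s$ for all $s\le t$.
\end{Definition}

Since the norm is continuous and convex, Lipschitz and piecewise $C^1$ paths give the same infimum, and the geodesics are the Lipschitz paths which attain it and have unit speed almost everywhere.

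\begin{Definition}
The \textbf{Thurston norm} of $w\in T_X\T$ is $\|w\|_{Th}=\max_{\mu\ne0}dl_\mu(w)/l_\mu(X)$. The \textbf{face} of $\mu\neq 0$ is
\[ F_\mu(X)=\{w\in T_X\T:\ \|w\|_{Th}=1,\ dl_\mu(w)=l_\mu(X)\}. \]
\end{Definition}

\subsection{Laminations \& Stretch Vectors}

Geodesic laminations without measures may have leaves that run into the cusps. A lamination is \textbf{complete} if its complement consists of ideal triangles, and every lamination lies in a complete one. We write $\lambda_k\to\lambda$ if the sets of lifted leaves converge in the Chabauty topology on closed sets of geodesics. Any sequence of complete laminations has a subsequence along which the complementary triangles converge, because their centers stay in the thick part. The limiting triangles have full area, so the limiting lamination is complete.

An ideal triangle is divided by three mutually tangent horocycles into a \textbf{central region} and three \textbf{spikes}. Let $\lambda$ be a completion of a measured lamination, and let $X\in\T$. Thurston \cite[Sections 2 and 4]{Thu86} constructs an analytic path $X_t$, $t\ge0$, starting at $X$, and $e^t$-Lipschitz \textbf{stretch maps} $X\to X_t$ which multiply arc length along $\lambda$ by $e^t$. On each triangle, the stretch map is an isometry of the central region, and it sends the horocyclic arc at depth $s$ in a spike linearly to the arc at depth $e^ts$. The \textbf{stretch vector} $v_\lambda(X)$ is the initial velocity of $X_t$. It lies in $F_\mu(X)$ whenever $|\mu|\subset\lambda$.

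Define a function $\psi_\lambda$ on the unit tangent bundle of $X$ as follows. It is $1$ over the central regions and $0$ over $\lambda$. Over a spike it is $\sin^2\vartheta$, where $\vartheta$ is the angle with the direction of the spike's vertex. The stretch map expands a unit vector by at most $(e^{2t}(1-\psi_\lambda)+\psi_\lambda)^{1/2}$. Differentiating at $t=0$ gives, for every closed geodesic $\beta$,
\begin{equation} \label{eq:loss}
dl_\beta(v_\lambda)\le l_\beta-\int_\beta\psi_\lambda .
\end{equation}

\subsection{The Maximum Principle}

We use the time-optimal form of Pontryagin's maximum principle \cite[Chapters I and II]{PBGM62}. Let $V_u(x)$ be a family of vector fields on an open subset of $\R^d$, with $u$ in a compact subset of a Euclidean space, such that $V_u$ and $DV_u$ are continuous in $(x,u)$. Suppose $\dot c=V_{u(t)}(c)$ with $u$ measurable, and that no such trajectory joins the endpoints of $c$ in less time. Then there is a nowhere zero Lipschitz covector field $p$ along $c$ such that $\max_u p(V_u)$ is constant, and such that for almost every $t$ the maximum is attained at $u(t)$ and $\dot p=-p\circ DV_{u(t)}$.

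For a function $h$ on $\T$ and $w\in T_X\T$, we write
\[ G_h(w)=dh(w)-h(X). \]

\begin{Lemma} \label{lem:drift}
Let $c$ be a non-constant geodesic, and write $\dot c(t)=e_{\mu_t}$. There is a Lipschitz vector field $w$ along $c$, with $\|w\|_{Th}=1$, such that for almost every $t$,
\begin{equation} \label{eq:costate}
w(t)\in F_{\mu_t}(c(t))\qquad\text{and}\qquad \dot w=De_{\mu_t}(w)-e_{\mu_t}.
\end{equation}
At such a time $t$, if $h$ is $C^2$ and $dh(e_{\mu_t})$ is a constant function $I$ on $\T$, then
\[ \frac{d}{ds}\Big|_{s=t}G_h(w(s))=-2I. \]
\end{Lemma}

\begin{proof}
The geodesic is time-optimal for the fields $V_\mu=e_\mu/l_\mu$, which are indexed by the sphere $\PML$. Write the resulting covector as $p=\omega(w,\,\cdot\,)$. Then $p(V_\mu)=dl_\mu(w)/l_\mu$, so $\|w\|_{Th}$ is a positive constant, which we scale to $1$, and $w\in F_{\mu_t}$ almost everywhere. The form $\omega(\,\cdot\,,DV_\mu\,\cdot\,)=D^2\log l_\mu$ is symmetric, so the equation for $p$ becomes $\dot w=DV_{\mu_t}(w)$. This is \eqref{eq:costate}, because $l_{\mu_t}(c(t))=dl_{\mu_t}(w)=1$.

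For the last statement, put $e=e_{\mu_t}$. The derivative is
\[ D^2h(e,w)+dh(De(w))-2dh(e), \]
and the first two terms add up to the derivative of the constant $dh(e)$ in the direction $w$.
\end{proof}

\section{The Faces of the Unit Sphere} \label{sec:faces}

In this section, we construct functions $h$ to which Lemma \ref{lem:drift} applies, and for which $G_h$ vanishes on a whole face. We first reduce statements about faces to statements about stretch vectors. We then study a shearing co-ordinate which is shared by all completions of an irrational lamination.

\subsection{Stretch Vectors in a Face}

The next lemma is the form of the convex hull theorem of \cite{BN23,BOP25} that we need. We include a proof, based on \cite[Section 5]{Thu86}, which allows for punctures.

\begin{Lemma} \label{lem:hull}
Let $\|w\|_{Th}=1$. Then $w$ is a convex combination of finitely many vectors of the form $v=\lim v_{\lambda_k}(X)$, where $\lambda_k$ converges to a complete lamination that contains $|\mu|$ for every $\mu$ with $w\in F_\mu(X)$.
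\end{Lemma}

\begin{proof}
Every non-zero covector is some $dl_\mu$, and its maximum on the unit ball is attained at the stretch vector of a completion of $|\mu|$. The unit ball is therefore the convex hull of the closure of the set of stretch vectors. Write $w$ as a convex combination, with positive coefficients, of vectors in this closure. Let $v=\lim v_{\lambda_k}$ be one of them, and pass to a subsequence so that $\lambda_k\to\lambda$. If $w\in F_\mu(X)$, then $dl_\mu(v)=l_\mu$.

Suppose that a leaf of $\mu$ meets the interior of a triangle of $\lambda$. A geodesic which points at the vertex of a spike also crosses the central region. Hence $\psi_\lambda$ is positive and continuous near some vector tangent to this leaf. As the triangles of $\lambda_k$ converge, there is a continuous $\psi\ge0$, positive at this vector, with $\psi_{\lambda_k}\ge\psi$ for large $k$. Applying \eqref{eq:loss} to weighted curves converging to $\mu$ gives $dl_\mu(v)\le l_\mu-\int_\mu\psi<l_\mu$, a contradiction.
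\end{proof}

\subsection{Shearing Along a Closed Geodesic}

Let $\gamma\in\pi_1(S)$ be a hyperbolic element, not necessarily simple, with axis $A$.

\begin{Definition}
We say that $\gamma$ \textbf{threads} a lamination $\lambda$ if $A$ crosses some leaf of $\tilde\lambda$, and any two leaves which $A$ crosses consecutively are asymptotic.
\end{Definition}

This does not depend on the metric. A complete lamination is threaded by every $\gamma$ that crosses it.

\begin{Lemma} \label{lem:thread}
Every irrational lamination $\lambda$ is threaded by some $\gamma$.
\end{Lemma}

\begin{proof}
Fix a metric. The completion of the complement of $\lambda$ is compact apart from finitely many spikes and cusps. So there is a small $\delta>0$ such that any geodesic arc of length less than $\delta$, which meets $\tilde\lambda$ exactly in its endpoints, joins asymptotic leaves.

Let $q$ be an oriented leaf of $\tilde\lambda$. Since $\lambda$ is compact and has no closed leaf, there is $\gamma$ with $\gamma q\ne q$ such that $q$ and $\gamma q$ have unit tangent vectors less than $\delta$ apart. The two leaves are disjoint, so the half-planes to their left are nested. A common endpoint of $q$ and $\gamma q$ would be fixed by $\gamma$, which is impossible because $q$ neither spirals to a closed geodesic nor enters a cusp. Thus $\gamma$ is hyperbolic, and its axis crosses $q$ and $\gamma q$. The leaves which it crosses in between are those that separate $q$ from $\gamma q$. They all cross one arc of length less than $\delta$, so consecutive ones are asymptotic.
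\end{proof}

Given $X\in\T$, identify $\tilde X$ with the upper half-plane so that $\gamma$ acts by $z\mapsto e^{l_\gamma}z$. A geodesic crossing $A$ has endpoints $-e^{s+f}$ and $e^{s-f}$, and meets $A$ at height $e^s$. We use $(s,f)$ as co-ordinates on the set of these geodesics.

Suppose that $\gamma$ threads $\lambda$. The leaves crossing $A$ form the graph of a periodic function $f_\lambda$ over a closed set $Z\subset\R$, which has measure zero \cite{BS85}. Since leaves are disjoint, $f_\lambda$ is $1$-Lipschitz. We call the components of $\R\smallsetminus Z$ \textbf{gaps}, and extend $f_\lambda$ affinely over them. The leaves $W^-$ and $W^+$ at the lower and upper ends of a gap $W$ share an endpoint, so the slope over $W$ is $\eps_W=\pm1$. The extension adds the geodesics through that endpoint which lie between $W^-$ and $W^+$. As a set of geodesics, the extended graph is therefore independent of $X$.

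\begin{Definition}
The \textbf{shear of $\lambda$ along $\gamma$} is the function on $\T$ given by
\[ h_\lambda(X)=\int_0^{l_\gamma(X)}\tanh f_\lambda(s)\,ds. \]
\end{Definition}

For a geodesic $q$ crossing $A$, let $\phi_q(X)=\log\cosh f$, where $(s,f)$ are its co-ordinates in $X$. Integrating gap by gap over one period gives
\begin{equation} \label{eq:series}
h_\lambda=\sum_W\sigma_W,\qquad \sigma_W=\eps_W(\phi_{W^+}-\phi_{W^-}).
\end{equation}
For complete $\lambda$, this is the Thurston-Bonahon shear between a triangle crossed by $A$ and its image under $\gamma$. The estimates on sums over gaps below follow Bonahon \cite{Bon96}.

Suppose that $\gamma$ also threads $\lambda'$. Over each gap of $\lambda$, the difference $f_\lambda-f_{\lambda'}$ is monotone, since the first function has slope $\pm1$ and the second is $1$-Lipschitz. Hence, if every leaf of $\tilde\lambda$ crossing $A$ is within $\delta$, in both co-ordinates, of a leaf of $\tilde\lambda'$, then
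\begin{equation} \label{eq:profile}
\|f_\lambda-f_{\lambda'}\|_\infty\le2\delta.
\end{equation}
Any lamination $\lambda'$ containing $\lambda$ is threaded by $\gamma$, because its extra leaves crossing $A$ lie on the extended graph. Taking $\delta=0$, we get
\begin{equation} \label{eq:enlarge}
h_{\lambda'}=h_\lambda\quad\text{whenever }\lambda\subset\lambda'.
\end{equation}

\begin{Lemma} \label{lem:gaps}
Fix $X$, $\gamma$ and $m$. Let $\lambda$ be complete and threaded by $\gamma$, with $|f_\lambda|\le m$.
\begin{enumerate}
\item For every $\eta>0$, the sum $\sum_W|W|^\eta$ over one period is bounded independently of $\lambda$.
\item If $s<s'$ lie in $Z$ and $y$ is a H\"{o}lder function on $Z\cap[s,s']$, then $y(s')-y(s)$ is the sum of the increments of $y$ across the gaps in $[s,s']$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that boundedly many gaps in a period have length between $e^{-j-1}$ and $e^{-j}$. We may assume that $j$ is large. As $|f_\lambda|\le m$, such a gap crosses a spike where its horocyclic width is comparable to $e^{-j}$. The next unit of depth in that spike has area comparable to $e^{-j}$. These regions lie in distinct triangles of $\tilde\lambda$, and in a fixed bounded subset of $\HH^2$, which maps to $X$ with bounded multiplicity. Their images lie in the parts of the $6|\chi(S)|$ spikes of $\lambda$ that have width $O(e^{-j})$, and these parts have area $O(e^{-j})$. This proves the claim, and (1) follows.

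For (2), remove from $[s,s']$ the gaps longer than $e^{-j}$. Since $Z$ has measure zero, this leaves $O(j)$ intervals of total length $O(e^{-j})$. The increments of $y$ across them have sum tending to $0$.
\end{proof}

From now on, fix a base point $X_*\in\T$.

\begin{Lemma} \label{lem:holder}
The function $h_\lambda$ is $C^2$. Given $\gamma$, $m$, and a compact co-ordinate box $K\subset\T$, there are $C,\eta>0$ such that
\[ \|h_\lambda-h_{\lambda'}\|_{C^1(K)}\le C\|f_\lambda-f_{\lambda'}\|_\infty^\eta \]
whenever $\gamma$ threads $\lambda$ and $\lambda'$ and $|f_\lambda|,|f_{\lambda'}|\le m$. Here $f_\lambda$ and $f_{\lambda'}$ are computed in $X_*$.
\end{Lemma}

\begin{proof}
By \eqref{eq:enlarge}, we may assume that both laminations are complete. Let $\xi_X$ be the boundary map from $\tilde X_*$ to $\tilde X$, normalized to fix $0,1,\infty$. It is defined for all $X$ in quasi-Fuchsian space, which is a complexification of $\T$, and $\xi_X(x)$ is holomorphic in $X$ \cite{AB60}. For $X$ in a compact set, the maps $\xi_X$ extend to uniformly quasiconformal maps of the plane. They are thus uniformly $\eta$-H\"{o}lder on bounded sets, for some $\eta>0$.

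Let $\mc{Q}$ be the compact set of geodesics with $0\le s\le2l_\gamma$ and $|f|\le m$ in $X_*$. If $q\in\mc Q$ has endpoints $x<0<x'$, then its $f$ co-ordinate in $X$ is $\frac12\log(-\xi_X(x)/\xi_X(x'))$. So the functions $\phi_q$ extend holomorphically to a common neighbourhood of $K$, on which they are uniformly $\eta$-H\"{o}lder in $q$. Cauchy's estimates give $\|\sigma_W\|_{C^2(K)}\le C|W|^\eta$, with $|W|$ measured in $X_*$. By Lemma \ref{lem:gaps}, the series \eqref{eq:series} converges in $C^2(K)$, with a bound independent of $\lambda$.

Let $\delta=\|f_\lambda-f_{\lambda'}\|_\infty$. The change of $(s,f)$ co-ordinates from $X_*$ to $X\in K$ is uniformly $\eta$-H\"{o}lder on $\mc Q$. In $X$, the two graphs are therefore within $C\delta^\eta$ of each other. They are graphs of $1$-Lipschitz functions, so $|h_\lambda-h_{\lambda'}|\le C'\delta^\eta$ on $K$. The interpolation inequality $\|h\|_{C^1}^2\le C\|h\|_{C^0}\|h\|_{C^2}$ now proves the lemma, with exponent $\eta/2$.
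\end{proof}

The next lemma is classical \cite{Thu86,Bon96}. We verify it from \eqref{eq:series}.

\begin{Lemma} \label{lem:shear}
Let $\lambda$ be a completion of a measured lamination, threaded by $\gamma$. Then $dh_\lambda(v_\lambda)=h_\lambda$. If $\alpha$ is a closed leaf of $\lambda$, then $dh_\lambda(e_\alpha)=i(\alpha,\gamma)$.
\end{Lemma}

\begin{proof}
Parametrize each leaf crossing $A$ by arc length $r$, from left to right, with $r=0$ on $A$. Consider the Busemann function $\log(|z-x|^2/\operatorname{Im}z)$ of the common endpoint $x$ of $W^-$ and $W^+$. On $W^\pm$ it equals $\phi_{W^\pm}-\eps_Wr+\log(2|x|)$. So the horocycles centered at $x$ identify $W^-$ with $W^+$ by $r\mapsto r+\sigma_W$.

The lifted stretch map acts on a leaf $q$ by $r\mapsto e^tr+y(q)$. The function $y$ is periodic, and it is H\"{o}lder on $Z$ because the stretch map is Lipschitz and its boundary map is H\"{o}lder. On the sides of a triangle, the stretch map scales about the corners of the central region, so it commutes with the horocyclic identifications. Thus
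\[ \sigma_W(X_t)=e^t\sigma_W(X)+y(W^+)-y(W^-). \]
Summing over a period with Lemma \ref{lem:gaps}(2) gives $h_\lambda(X_t)=e^th_\lambda(X)$.

For the left twist by $t$ along $\alpha$, the same formula holds with $1$ in place of $e^t$. Now $y$ is H\"{o}lder between consecutive lifts of $\alpha$, and drops by $t$ at each of the $i(\alpha,\gamma)$ lifts in a period. Its increments across the gaps therefore add up to $t\,i(\alpha,\gamma)$.
\end{proof}

\subsection{Faces with No Twist Width}

\begin{Proposition} \label{prop:face}
Let $\mu\in\ML$, let $\gamma$ thread a sublamination $\lambda\subset|\mu|$, and let $h=h_\lambda$. Then for every $X\in\T$,
\[ dh(e_\mu(X))=i(\mu,\gamma)>0\qquad\text{and}\qquad G_h=0\ \text{ on }F_\mu(X). \]
\end{Proposition}

\begin{proof}
Suppose that complete laminations $\lambda_k$ converge to a lamination containing $|\mu|$. For large $k$ they cross $\gamma$, and so are threaded by it. By \eqref{eq:profile} and Lemma \ref{lem:holder}, $h_{\lambda_k}\to h$ in $C^1_{loc}$.

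First let $\lambda_k$ be completions of weighted simple closed curves $\mu_k\to\mu$, and pass to a convergent subsequence. Lemma \ref{lem:shear} gives $dh_{\lambda_k}(e_{\mu_k})=i(\mu_k,\gamma)$, and the first identity follows in the limit. The intersection number is positive because $\gamma$ crosses $|\mu|$.

Next, let $w\in F_\mu(X)$, and let $v=\lim v_{\lambda_k}$ be one of the vectors provided by Lemma \ref{lem:hull}. Lemma \ref{lem:shear} gives $G_{h_{\lambda_k}}(v_{\lambda_k})=0$, so $G_h(v)=0$. Since $G_h$ is affine on $T_X\T$, we get $G_h(w)=0$.
\end{proof}

In particular, if $\mu$ is not a multicurve, then $F_\mu(X)$ contains no segment parallel to $e_\mu$.

\section{The Structure of Geodesics} \label{sec:structure}

We now prove Theorems \ref{thm:structure} and \ref{thm:reverse}. If $\mu_t$ has an irrational component, then by Lemma \ref{lem:drift} and Proposition \ref{prop:face}, the vector $w$ crosses a hypersurface $\{G_h=0\}$ transversely at time $t$. There are uncountably many of these hypersurfaces, so we first show that they form a very sparse family.

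\subsection{Counting Laminations}

The following estimate is essentially due to Zhu and Bonahon \cite{ZB04}, building on \cite{BS85}. We prove the version that we use.

\begin{Lemma} \label{lem:count}
There are constants $C,\eta>0$ and a polynomial $P$ with the following property. For every integer $r\ge1$, the irrational laminations can be sorted into at most $P(r)$ classes so that, for $\lambda$ and $\lambda'$ in the same class, every unit vector tangent to $\lambda$ in $X_*$ is within $Ce^{-\eta r}$ of one tangent to $\lambda'$.
\end{Lemma}

\begin{proof}
If $S$ has punctures, fix an ideal triangulation of $X_*$. Otherwise, fix a geodesic triangulation whose vertices lie on no complete simple geodesic, which is possible by \cite{BS85}. The \textit{itinerary} of a leaf segment is the sequence of corners of triangles that it cuts off. We sort laminations by their sets of itineraries of length $r$.

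All compact laminations lie in one compact part of $X_*$. There the edges have bounded length, and a leaf segment of unit length crosses boundedly many of them. Two lifted leaves with a common itinerary of length $r$ thus stay a bounded distance apart for a time comparable to $r$, and are $Ce^{-\eta r}$-close in the middle triangle.

It remains to count the classes. The arcs of $\lambda$ in a given corner form a compact ordered family, with at most two extreme arcs. Lift an itinerary of length $r$, and let $J_j$ be the set of leaves of $\tilde\lambda$ through its $j$-th corner. Both $J_1\cap\dots\cap J_j$ and $J_{j+1}$ are closed intervals in the ordered set of leaves crossing the edge between the $j$-th and $(j+1)$-st triangles. By induction, the leftmost leaf of $J_1\cap\dots\cap J_r$ is the leftmost leaf of some $J_j$. So the class of $\lambda$ is determined by the itineraries of length $2r+1$ centered at its extreme arcs, and there are boundedly many extreme arcs.

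Each of these itineraries belongs to a simple arc. It is determined, up to reversal, by the number of passes through each corner and the positions of the two endpoints among the crossing points of the edges. This leaves polynomially many possibilities.
\end{proof}

\subsection{Proving Theorem \ref{thm:structure}}

\begin{proof}
Let $w$ be given by Lemma \ref{lem:drift}, and let $K$ be a compact box containing $c$. Let $B$ be the set of times at which $c$ and $w$ are differentiable, $\|\dot c\|_e=1$, \eqref{eq:costate} holds, and $\mu_t$ is not a multicurve. We must show that $B$ has measure zero.

For $t\in B$, choose an irrational component $\lambda_t$ of $|\mu_t|$, and an element $\gamma_t$ threading it (Lemma \ref{lem:thread}). Let $h_t$ be the shear of $\lambda_t$ along $\gamma_t$. By Proposition \ref{prop:face} and Lemma \ref{lem:drift}, the function $s\mapsto G_{h_t}(w(s))$ vanishes at $s=t$, where its derivative is $-2i(\mu_t,\gamma_t)\ne0$. So there is an integer $m_t$ such that $|f_{\lambda_t}|\le m_t$ in $X_*$, and
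\[ |G_{h_t}(w(s))|\ge|s-t|/m_t\qquad\text{whenever }|s-t|\le1/m_t. \]

The set $B$ is a countable union of sets $B'$ on which $\gamma_t=\gamma$ and $m_t=m$ are constant, and which have diameter at most $1/m$. For $s,t\in B'$, we have $G_{h_s}(w(s))=0$, and so
\[ |s-t|\le m\,|G_{h_t}(w(s))-G_{h_s}(w(s))|\le C\|h_t-h_s\|_{C^1(K)}. \]
Suppose that $r$ is large, and that $\lambda_s$ and $\lambda_t$ are in the same class of Lemma \ref{lem:count}. Their leaves cross the axis of $\gamma$ at angles bounded below in terms of $m$. Hence \eqref{eq:profile} applies with $\delta=O(e^{-\eta r})$, and Lemma \ref{lem:holder} gives $|s-t|\le C'e^{-\eta'r}$, where $C',\eta'>0$ do not depend on $r,s,t$. Thus $B'$ is covered by $P(r)$ sets of diameter at most $C'e^{-\eta'r}$. Letting $r\to\infty$ shows that $B'$ has measure zero.
\end{proof}

\subsection{Proving Theorem \ref{thm:reverse}}

\begin{proof}
Suppose that both $c$ and a reparametrization of its reverse are geodesics. The reparametrization is bi-Lipschitz, so by Theorem \ref{thm:structure}, for almost every $t$,
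\[ \dot c(t)=e_{\mu_t}=-e_{\nu_t}\neq 0, \]
where $\mu_t$ and $\nu_t$ are weighted multicurves. There are only countably many multicurves, so on an uncountable set $B$ of such times, the curves in $|\mu_t|$ and $|\nu_t|$ form a fixed list $\beta_1,\dots,\beta_k$. Shrinking $B$, we may also assume that the linear map
\[ M(t):a\in\R^k\mapsto\sum_ja_j\,dl_{\beta_j}\big|_{c(t)} \]
has constant rank on $B$. Fix a non-isolated point $t$ of $B$, and let $v=\dot c(t)$. Twisting along a multicurve preserves the lengths of its components, so $dl_{\beta_j}(v)=0$ for all $j$. Write $L=l_{\mu_t}+l_{\nu_t}=\sum a_jl_{\beta_j}$. By Fact \ref{fact:basic}(2), $c(t)$ is a critical point of $L$.

Let $s\to t$ in $B$. Then $M(s)a=O(|s-t|)$. Since the rank is constant, the non-zero singular values of $M(s)$ are bounded below. So $M(s)a=M(s)a'$ for some $a'=O(|s-t|)$. Evaluating on $v$ in co-ordinates, we get
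\[ dL\big|_{c(s)}(v)=\sum_ja_j'\,dl_{\beta_j}\big|_{c(s)}(v)=O(|s-t|^2). \]
The left side is $(s-t)D^2L(v,v)+o(|s-t|)$, so $D^2L(v,v)=0$. At a critical point, $D^2L$ equals the Weil-Petersson Hessian of $L$. That Hessian is positive definite for every geodesic length function \cite{Wol87}, and we have a contradiction.
\end{proof}

\section{Positive Twist Width} \label{sec:width}

In this section, we prove Theorems \ref{thm:twists} and \ref{thm:staircase}. We show that the midpoint of two oppositely spiralling stretch vectors can be moved in every twist direction without leaving its face. We then use this room to write down a function which calibrates twist paths.

\subsection{Averaging Stretch Vectors}

Fix a pair-of-pants decomposition $\{\alpha_i\}$, and let
\[ E=\sum_i\left(l_i\del_{l_i}+\tau_i\del_{\tau_i}\right),\qquad r_i=\sinh^{-1}(e^{-l_i}),\qquad\kappa_i=r_i-\tanh r_i>0. \]
Complete the decomposition by adding, in each pair of pants, three leaves which join the ends in pairs. Let $\lambda^+$ and $\lambda^-$ be the completions in which all spiralling is to the left and to the right, respectively. The reflection of a pair of pants in its seams exchanges them. The next computation follows the comparison of twisting and shearing in \cite{BN23,HOP21}.

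\begin{Lemma} \label{lem:euler}
$E=\frac12(v_{\lambda^+}+v_{\lambda^-})$.
\end{Lemma}

\begin{proof}
Both stretch vectors satisfy $dl_i=l_i$. On each side of a lift of $\alpha_i$, choose a spike of $\tilde\lambda^+$ asymptotic to it, and extend the horocycle bounding this spike until it meets the lift. The signed distance between the two resulting points is $\tau_i+\Delta_i$, where $\Delta_i$ records their offsets from the feet of the seams, and is a smooth function of the cuff lengths alone. The stretch map respects these points, so it multiplies $\tau_i+\Delta_i$ by $e^t$. For $\lambda^-$, the reflected spikes give $\tau_i-\Delta_i$. Hence $d\tau_i(v_{\lambda^\pm})=\tau_i\pm(\Delta_i-d\Delta_i(E))$.
\end{proof}

\begin{Proposition} \label{prop:width}
For every $\nu\in\ML$, we have $dl_\nu(E)\le l_\nu-2\sum_i\kappa_i\,i(\nu,\alpha_i)$.
\end{Proposition}

\begin{proof}
Lift $\alpha_i$ to the imaginary axis, and consider one of its sides, which we take to be $x>0$. The leaves of one of $\lambda^\pm$ that spiral on this side lift to vertical lines, and those of the other lift to geodesics ending at $0$. Consecutive vertical lines, at $x_k<x_{k+1}$, satisfy $x_{k+1}\le e^{l_i}x_k$, and the spike between them is $y>x_{k+1}-x_k$. A point at distance $r\le r_i$ from the axis has $x/y=\sinh r\le e^{-l_i}$. Unless it is on a leaf, it therefore lies in a spike with vertex $\infty$. By symmetry, it also lies in a spike of the other lamination with vertex $0$.

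The geodesics from this point to $0$ and to $\infty$ meet at an angle $2\zeta\le\pi/2$, where $\sin\zeta=\tanh r$. For any unit vector there,
\[ \psi_{\lambda^+}+\psi_{\lambda^-}=\sin^2\vartheta+\sin^2(\vartheta-2\zeta)\ge1-\cos2\zeta=2\tanh^2r. \]
By the collar lemma, the $r_i$-collars of the $\alpha_i$ are embedded and disjoint. A closed geodesic $\beta$ which is not a cuff meets $\lambda^+\cup\lambda^-$ in a countable set. Each of its crossings with $\alpha_i$ thus contributes at least $2\int_0^{r_i}\tanh^2r\,dr=2\kappa_i$ to $\int_\beta\frac12(\psi_{\lambda^+}+\psi_{\lambda^-})$. Lemma \ref{lem:euler} and \eqref{eq:loss} prove the inequality for simple closed curves, and it extends to $\ML$ by continuity.
\end{proof}

\subsection{Proving Theorem \ref{thm:twists}}

\begin{proof}
Define a function and a vector field on $\T$ by
\[ u=\sum_il_i\big(\tau_i-2\tau_i(X)\big),\qquad w=E-2\sum_i\big(\tau_i-\tau_i(X)\big)e_{\alpha_i}. \]
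Then $du=\omega(w,\,\cdot\,)$. By Fact \ref{fact:basic} and Proposition \ref{prop:width},
\[ du(e_\nu)=dl_\nu(w)\le l_\nu-2\sum_i\big(\kappa_i-|\tau_i-\tau_i(X)|\big)\,i(\nu,\alpha_i). \]
Let $U$ be the open neighbourhood of $X$ on which $|\tau_i-\tau_i(X)|<\kappa_i$ for all $i$. On $U$ we have $du(e_\nu)\le\|e_\nu\|_e$. Equality forces $i(\nu,\alpha_i)=0$ for all $i$, so that $\nu$ is supported on the cuffs.

Choose $\eps$ so that every path from $X$ of length at most $\eps$ stays in $U$. We have $u(Eq_\mu(X))-u(X)=\sum a_il_i(X)=l_\mu(X)<\eps$. So every path from $X$ to $Eq_\mu(X)$ has length at least $l_\mu(X)$. If equality holds, then its velocity is almost everywhere a non-negative combination of the $\del_{\tau_i}$. Conversely, any such path has length $\sum a_il_i(X)$.
\end{proof}

\subsection{The Cases $S_{1,1}$ and $S_{0,4}$}

Assume that $N=1$, and fix a curve $\alpha$ with twist co-ordinate $\tau$. Let $l$ and $b_\alpha$ be as in Theorem \ref{thm:staircase}, and set
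\[ h^\pm=\tau\pm2\log\coth(l/2),\qquad G^\pm=G_{h^\pm}. \]
A direct computation gives $G^\pm(E+x\del_\tau)=x\mp b_\alpha$. The following exact twist width is the infinitesimal form of the formulas for stretch paths in \cite{DLRT20,BN23}.

\begin{Lemma} \label{lem:segment}
$F_\alpha=\{E+x\del_\tau:|x|\le b_\alpha\}$.
\end{Lemma}

\begin{proof}
Let $\beta_k$, $k\in\mathbb{Z}$, be the curves which cross $\alpha$ minimally. Let $L_k$ be the length of $\beta_k$ on $S_{1,1}$, and half of that length on $S_{0,4}$. With a suitable indexing, hyperbolic trigonometry \cite[Section 3.3]{Bus92} gives
\[ \cosh(L_k/2)=\coth(l/2)\cosh\big((\tau+kl)/2\big). \]
As $k\to\pm\infty$, we get $L_k=|k|l\pm h^\pm+o(1)$ in $C^1_{loc}$. So, uniformly for $w$ in the unit ball,
\[ 0\ge dL_k(w)-L_k=|k|(dl(w)-l)\pm G^\pm(w)+o(1). \]
For $w\in F_\alpha$ this gives $G^+(w)\le0\le G^-(w)$, that is, $|x|\le b_\alpha$. For $w_k\in F_{\beta_k}$, the expression is zero and $dl(w_k)\le l$, so $\pm G^\pm(w_k)\ge o(1)$. Since $[\beta_k]\to[\alpha]$, any limit of the $w_k$ lies in $F_\alpha$. Thus both values $x=\pm b_\alpha$ occur, and the lemma follows from the convexity of $F_\alpha$.
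\end{proof}

We now prove Theorem \ref{thm:staircase}:

\begin{proof}
Distinct points of $\PML$ intersect. By Lemma \ref{lem:hull}, each Thurston unit vector therefore lies in $F_\theta$ for a unique $\theta\in\PML$, and $\theta$ depends continuously on the vector. Applying this to the field $w$ of Lemma \ref{lem:drift} gives a continuous $\theta(t)$, equal to $[\mu_t]$ almost everywhere. Hence $c$ and $w$ are $C^1$, and \eqref{eq:costate} holds at all times.

Uniqueness of $\theta$ also shows that each Thurston unit circle is a $C^1$ convex curve. Its tangent along $F_\theta$ is $e_\theta$, which points counterclockwise for the orientation $\omega$. We orient $\PML$ so that $\theta$ is non-decreasing in this direction. By continuity, this orientation is the same at every point of $\T$.

Let $J=[t_0,t_1]$ be a component of $\{t:\theta(t)=\alpha\}$. At points near $c(J)$, and for $\theta$ near $\alpha$, we have $dh^\pm(e_\theta)>0$. So both $G^\pm$ strictly increase along the corresponding arc of the unit circle. By Lemma \ref{lem:segment}, $G^+$ and $G^-$ vanish at the last and first points of $F_\alpha$, respectively. For $t$ near $J$, it follows that
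\[ \theta(t)>\alpha\iff G^+(w(t))>0,\qquad\theta(t)<\alpha\iff G^-(w(t))<0. \]
On $J$, the geodesic twists along $\alpha$, and Lemma \ref{lem:drift} gives $\frac{d}{dt}G^\pm(w)=-2\dot\tau<0$. Both functions are therefore strictly decreasing near $J$. If $t_0>0$, we conclude that $\theta>\alpha$ just before $t_0$, and that $x=b_\alpha$ at $t_0$. If $t_1<T$, then $\theta<\alpha$ just after $t_1$, and $x=-b_\alpha$ at $t_1$. Since $\dot x=-2\dot\tau$ and $|x|\le b_\alpha$ on $J$, the total twist is at most $b_\alpha$, with equality when $0<t_0$ and $t_1<T$.

We have shown that $\theta$ never passes a simple closed curve in the increasing direction. These curves are dense in $\PML$, so $\theta$ is monotone. The statement about full measure is Theorem \ref{thm:structure}.
\end{proof}

\begin{Remark}
The distance $d_e(X,Y)$ is the infimum of the lengths of finite concatenations of earthquakes from $X$ to $Y$ \cite{HOPP24}. When $N=1$, Theorem \ref{thm:staircase} shows that this infimum can only be attained by a single twist. Every other geodesic twists along each curve in an interval of $\PML$, and its direction is a devil's staircase function of time. Such geodesics exist, since nearby points are joined by geodesics by the Arzel\`{a}-Ascoli theorem. We do not determine which of these staircases are globally minimizing.
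\end{Remark}

\end{document}
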